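# Complete flat Finsler spaces: rigidity of reversible surfaces and failure of volume rigidity in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every complete reversible Finsler surface with zero flag curvature is locally Minkowski, with no assumption on the Cartan tensor. In contrast, for every $n\ge2$ we construct an infinite-dimensional family of irreversible, non-Minkowski metrics on $\mathbb R^n$ that are forward and backward complete and have zero flag curvature and zero $S$-curvature. They can be taken uniformly close to the Euclidean metric. Thus the rigidity theorems of Bishop, Ledoux and Cheeger–Gromoll fail for Finsler manifolds in every dimension, while the first two hold for reversible surfaces. This settles the two-dimensional case of a question of Kristály, Mester and Mezei.

## 1. Introduction

Finsler metrics $F$ are assumed smooth off the zero section and strongly convex. *Complete* means forward and backward complete, and *reversible* means $F(x,-y)=F(x,y)$. We write $\mathbf K$ for the flag curvature, $\mathsf m$ for the Busemann–Hausdorff measure and $\mathbf S$ for its $S$-curvature. The condition $\mathrm{Ric}_n\ge0$ means $\mathrm{Ric}\ge0$ and $\mathbf S=0$. For a complete manifold satisfying it, the asymptotic volume ratio is
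$$\mathrm{AVR}=\lim_{R\to\infty}\frac{\mathsf m(B(x,R))}{\omega_nR^n}\in[0,1].$$

A complete Riemannian manifold with $\mathrm{Ric}\geq0$ is Euclidean if $\mathrm{AVR}=1$ (Bishop), or if it satisfies a Sobolev inequality with the Euclidean constant (Ledoux [Le]). The natural Finsler analogue would say that the manifold is a Minkowski space. Kristály, Mester and Mezei [KMM] ask, for reversible metrics, whether an extremal in their sharp Morrey–Sobolev inequalities forces $\mathrm{AVR}=1$ "(thus, the manifold is a locally Minkowski space)".

### Previous results

The known Finsler rigidity theorems for Sobolev inequalities stop at the vanishing of curvature, and identify the space only if it is assumed to be Berwald. See Kristály–Ohta [KO] and, most recently, Kristály [Kr]. The missing step is to decide whether a complete metric with $\mathbf K=0$, or with $\mathbf K=\mathbf S=0$, is locally Minkowski. This was known in the following cases:

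- Berwald metrics [BCS, §10.5];
- metrics with bounded first and second Cartan torsions (Akbar-Zadeh [AZ]);
- Randers metrics (Shen [S2]);
- reversible projectively flat metrics (Shen [S3]).

Shen [S2] constructed non-Minkowski metrics with $\mathbf K=\mathbf S=0$, but they are incomplete. Berwald's metric on the ball has $\mathbf K=0$, but it is only forward complete. For $\mathbf K=1$, complete reversible metrics are Riemannian (Bryant [Br], Kim–Min [KM]).

### New results

**Theorem A.** *Every complete reversible Finsler surface with $\mathbf K=0$ is locally Minkowski. Its universal cover is isometric to a Minkowski plane.*

Nothing is assumed about the Cartan tensor, the $S$-curvature or uniform convexity. Completeness is necessary by the local examples in [S3]. Reversibility is necessary by the next theorem.

**Theorem B.** *Let $n\ge2$, and let $\|\cdot\|$ be a Minkowski norm on $\mathbb R^n$ with fundamental tensor $g^0$. There are $\varepsilon_0,C>0$ with the following property. Every smooth map $a:\mathbb R^n\to\mathbb R^n$ supported in the unit ball, with $\varepsilon:=\|a\|_{C^4}\le\varepsilon_0$, determines a complete Finsler metric $F_a$ on $\mathbb R^n$ such that:*

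1. *$\mathbf K=0$, and $|g_{ij}(x,y)-g^0_{ij}(y)|\le C\varepsilon$ for all $x$ and all $y\neq0$.*
2. *If $a\not\equiv0$, then $F_a$ is neither reversible nor locally Minkowski.*
3. *Every isometry from $F_a$ to $F_{\tilde a}$ is an affine map $x\mapsto Lx+x_0$ satisfying $\tilde a(Lx+x_0)=La(x)$.*
4. *If $\det(I+iDa)$ is everywhere real, then $\mathbf S=0$, and every forward or backward ball of radius $R$ has measure $\omega_nR^n$.*

The condition in (4) holds for
$$a=(\partial_2h,-\partial_1h,0,\dots,0)$$
with any small smooth function $h$ supported in the unit ball, because then $\det(I+iDa)=1-h_{11}h_{22}+h_{12}^2$. This has three consequences in every dimension $n\ge 2$.

- **Bishop rigidity fails.** By (3), there is an infinite-dimensional family of pairwise non-isometric complete metrics with $\mathrm{Ric}_n=0$ and $\mathrm{AVR}=1$. Their reversibility, uniform convexity and uniform smoothness constants can be arbitrarily close to $1$.
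- **Ledoux rigidity fails.** By [Kr, Theorem 1.1], for $1<p<n$ the infimum of $\|F^*(Du)\|_p/\|u\|_{np/(n-p)}$ on a complete manifold with $\mathrm{Ric}_n\geq0$ is $\mathrm{AVR}^{1/n}$ times its Euclidean value. Here AVR is the smaller of the forward and backward ratios, assumed positive. So all our examples have the Euclidean Sobolev constant.
- **Isometric splitting fails.** Every geodesic is a line, by the Cartan–Hadamard theorem. If $\{h\neq0\}$ is the interior of a convex polytope without affine symmetries, that polytope is the convex hull of $\operatorname{supp}a$, and (3) shows that the isometry group is trivial. Hence the Berwald hypothesis cannot be removed from Ohta's isometric splitting theorem [Oh].

Now let $M$ be complete and reversible, with $\mathrm{Ric}_n\ge0$ and $\mathrm{AVR}>0$, and let $p>n$. The inequalities of [KMM] are
$$
\begin{aligned}
\|u\|_\infty&\le \mathsf T_{p,n}\,\mathrm{AVR}^{-1/n}\,\mathsf m(\operatorname{supp}u)^{\frac1n-\frac1p}\,\|F^*(Du)\|_p,\\
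\|u\|_\infty&\le \mathsf C_{p,n}\,\mathrm{AVR}^{-\gamma/n}\,\|u\|_1^{1-\gamma}\,\|F^*(Du)\|_p^{\gamma},\qquad \gamma=\tfrac{np}{np+p-n},
\end{aligned}\tag{MS}
$$
where $\mathsf T_{p,n}$ and $\mathsf C_{p,n}$ are Talenti's sharp Euclidean constants [Ta].

**Corollary C.** *In this setting the following are equivalent:*

*(i) equality holds in one of the inequalities (MS) for a nonzero compactly supported $u\in W^{1,p}(M)$;*

*(ii) $\mathrm{AVR}=1$;*

*(iii) $M$ is simply connected and $\mathbf K=0$.*

*If $n=2$, they hold if and only if $M$ is a Minkowski plane.*

Together with [Kr, Theorem 1.1], this also gives Ledoux's theorem for reversible surfaces.

We do not decide whether (iii) forces a *reversible* manifold of dimension $n\ge3$ to be Minkowski. That case of the question in [KMM] remains open.

The proof of Theorem A integrates a Riccati equation, in the spirit of E. Hopf [Ho]. Here the equation runs around the unit circle of each tangent plane, and the term without a sign cancels by parity. In Theorem B the geodesics are boundaries of holomorphic half-planes attached to a totally real submanifold of $\mathbb C^n$. This idea is inspired by LeBrun and Mason [LM, Ma], and we implement it with a version of E. Bishop's equation [Bi].

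## 2. Standard facts

We use the following facts from [BCS, S1]. Geodesics solve $\ddot x+2G(x,\dot x)=0$, where $G$ is positively $2$-homogeneous in $y$. Put $N^i_j=\partial G^i/\partial y^j$.

Along a geodesic, the covariant derivative is $D_tJ=\dot J+NJ$, and the Jacobi equation is $D_t^2J+\mathbf R J=0$. The condition $\mathbf K=0$ is equivalent to $\mathbf R=0$. It is also equivalent to integrability of the horizontal distribution, which is spanned by the fields $\partial_{x^j}-N^i_j\partial_{y^i}$. The function $F$ is constant along horizontal curves.

If $d\mathsf m=\sigma\,dx$, then
$$\mathbf S=\operatorname{tr}N-y\cdot\partial_x\log\sigma .$$

If $M$ is complete and simply connected with $\mathbf K=0$, each exponential map is a $C^1$ diffeomorphism (Cartan–Hadamard).

## 3. Proof of Theorem A

We may assume that $M$ is simply connected.

### 3.1. A circle of coordinate systems

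Since the horizontal distribution is integrable, every unit vector extends uniquely to a global unit vector field $Y$ satisfying
$$\partial_jY^i=-N^i_j(x,Y).$$
Its integral curves are geodesics, so its flow is complete. By reversibility, $-Y$ satisfies the same equation.

We may therefore label these fields smoothly as $Y_\theta$, $\theta\in\mathbb R/2\pi\mathbb Z$, so that
$$Y_{\theta+\pi}=-Y_\theta$$
and $\theta\mapsto Y_\theta(x)$ is a diffeomorphism onto the unit circle of $T_xM$ for each $x$.

Let $Z_\theta=\partial_\theta Y_\theta$. Then $(Y_\theta,Z_\theta)$ is a frame. Differentiating the equation for $Y$ in $\theta$ and using homogeneity gives
$$Y^j\partial_jZ^i=-N^i_kZ^k=Z^j\partial_jY^i.$$
Thus $[Y_\theta,Z_\theta]=0$, and the dual coframe is exact. Write it as $(db_\theta,dq_\theta)$, where $b_\theta$ and $q_\theta$ vanish at a chosen point $o$. The covector $db_\theta$ supports the unit ball at $Y_\theta$, so
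$$|db_\theta(w)|\le F(w)\qquad\text{for all }w\in TM. \tag{1}$$

The flow of $Y_\theta$ identifies $M$ with $\mathbb R\times\{b_\theta=0\}$. The second factor is a connected curve along which $dq_\theta\ne0$. Hence $(b_\theta,q_\theta)$ maps $M$ diffeomorphically onto $\mathbb R\times I_\theta$, for an open interval $I_\theta\ni0$. The set $\mathcal Q=\{(\theta,q):q\in I_\theta\}$ is open.

Differentiating $Y_\theta b_\theta=1$ and $Y_\theta q_\theta=0$ in $\theta$ gives $Y_\theta(\partial_\theta b_\theta)=0$ and $Y_\theta(\partial_\theta q_\theta)=-1$. So there are smooth functions $P,c$ on $\mathcal Q$ such that
$$b'=P(\theta,q),\qquad q'=c(\theta,q)-b. \tag{2}$$
Throughout this section, a prime denotes the $\theta$-derivative at a fixed point of $M$. By strong convexity,
$$k:=P_q=-db_\theta(Y_\theta'')=\operatorname{Hess}_yF|_{Y_\theta}(Z_\theta,Z_\theta)>0 .$$

By (2), the components $(\alpha,\beta)$ of any fixed tangent vector in the frame $(Y_\theta,Z_\theta)$ satisfy
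$$\alpha'=k\beta,\qquad \beta'=-\alpha+c_q\beta . \tag{3}$$

From now on, define functions $\alpha,\beta,\varphi,\psi$ of $(x,\theta)$ by
$$Y_0=\alpha Y_\theta+\beta Z_\theta,\qquad Y_\theta=\varphi Y_0+\psi Z_0 .$$
By (1), $|\alpha|\le1$ and $|\varphi|\le1$. Substituting the second relation into the first gives
$$\alpha\varphi+\beta\varphi'=1,\qquad \alpha\psi+\beta\psi'=0. \tag{4}$$

The functions $\beta$ and $\psi$ vanish exactly when $\theta\in\pi\mathbb Z$. This is the essential use of reversibility. At $\theta=0$ we have $\alpha=1$, $\beta'=-1$ and $\psi'=1$. Thus $\beta<0<\psi$ on $(0,\pi)$.

The function $r=\alpha/\beta$ is $\pi$-periodic in $\theta$ and satisfies
$$r'=k+r^2-c_qr. \tag{5}$$
The initial values above show that $r+1/\theta$ is smooth across $\theta=0$.

Our aim is to prove that $r$ does not depend on $x$.

### 3.2. A divergence identity

Let $\ell(s)$ be the integral curve of $Y_0$ with $\ell(0)=o$. Let $x(s,t,\theta)$ be the point reached from $\ell(s)$ by following $Y_\theta$ for time $t$. A bar denotes evaluation at $(\ell(s),\theta)$, so barred quantities do not depend on $t$. Put
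$$v=-\bar\beta,\qquad A(s,t,\theta)=\frac{r(x(s,t,\theta),\theta)-\bar r}{t}.$$
The poles of $r$ and $\bar r$ cancel, and the numerator vanishes at $t=0$. So $A$ is smooth on $\mathbb R^3$. It satisfies $A(s,t,\theta+\pi)=-A(s,-t,\theta)$. Also $v>0$ for $0<\theta<\pi$, and $v=0$ at $\theta=0,\pi$.

Let $A_+$ and $A_-$ be the even and odd parts of $A$ in $t$.

**Lemma 1.** *On the $(s,t)$-plane, the vector field*
$$W=\Big(\int_0^\pi A_+\,d\theta,\ -\int_0^\pi\bar\alpha A_-\,d\theta\Big)$$
*satisfies*
$$\operatorname{div}W=e:=\int_0^\pi v\,(A_+^2+A_-^2)\,d\theta .$$

*Proof.* At $x(s,t,\theta)$ we have $q=\bar q$ and $b=\bar b+t$. Also $\partial_s\bar q=-v$ and $\partial_s\bar b=\bar\alpha$. Thus $(s,t,\theta)$ are local coordinates on $M\times(0,\pi)$. By (2), differentiation in $\theta$ at a fixed point of $M$ is given in these coordinates by
$$\mathcal D=\partial_\theta+\frac tv(\partial_s-\bar\alpha\,\partial_t).$$

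The coefficients $k$ and $c_q$ depend only on $(\theta,q)$, so they agree at $x(s,t,\theta)$ and at $\ell(s)$. Subtracting the two instances of (5) gives
$$\mathcal D(tA)=tA\,(tA+2\bar r-c_q)-\frac tv\,\partial_s\bar r .$$
We have $\bar\alpha=-v\bar r$, and (3) gives $\partial_\theta v=v(c_q-\bar r)$. Multiplying by $v/t$ and using these relations, we obtain
$$\partial_\theta(vA)+t(\partial_s-\bar\alpha\,\partial_t)A=t\,vA^2-\partial_s\bar r .$$

The last term does not depend on $t$, so it disappears when we take the part that is odd in $t$:
$$\partial_\theta(vA_-)+t(\partial_sA_+-\bar\alpha\,\partial_tA_-)=t\,v\,(A_+^2+A_-^2).$$
Integrate over $0\le\theta\le\pi$. The first term contributes zero because $v$ vanishes at both ends. Dividing by $t$ proves the lemma for $t\neq0$, and continuity gives it for $t=0$. ∎

### 3.3. Estimates

Although $F$ is uncontrolled at infinity, convexity gives the bounds we need.

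**Lemma 2.** *There are $\delta,C>0$ such that the following holds whenever $R\ge2$ and $|s|,|t|\le R$, with $\theta_1=\delta/R$:*

*(a) $|A(s,t,\theta)|\le C/R$ if $\operatorname{dist}(\theta,\pi\mathbb Z)\le\theta_1$;*

*(b) $\displaystyle\int_{\theta_1}^{\pi-\theta_1}\frac{d\theta}{v(s,\theta)}\le C\log R$.*

*Proof.* Fix a closed square $\Pi\subset\mathcal Q$ centred at $(0,0)$. On $\Pi$, the functions $P$, $c$ and their derivatives are bounded, and $k$ has a positive lower bound. The implied constants below depend only on these bounds.

Let $|\theta|\le\theta_1$, and write $\tau\in[-\theta_1,\theta_1]$ for the independent variable in (2) and (3). Consider a solution of (2) that starts with $|b|\le3R$. As long as $(\tau,q)$ stays in $\Pi$, both $b$ and $q$ change by $O(\delta)$.

Apply this first to $\ell(s)$, which has $(b,q)=(s,0)$ at $\tau=0$. Then apply it to $x(s,t,\theta)$, whose coordinates at $\tau=\theta$ differ from those of $\ell(s)$ by $(t,0)$. For small $\delta$, both solutions stay in $\Pi$ for all $|\tau|\le\theta_1$. At these points the system (3) therefore has uniformly bounded coefficients, and
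$$\alpha=1+O(\tau^2),\qquad \beta=-\tau+O(\tau^2). \tag{6}$$

(a) By the symmetry of $A$, it suffices to treat $0<|\theta|\le\theta_1$. Let a dot denote the $t$-derivative of a quantity evaluated at $(x(s,t,\theta),\tau)$, where $\tau$ lies between $0$ and $\theta$.

The pair $(\dot b,\dot q)$ solves (3) and equals $(1,0)$ at $\tau=\theta$. Hence $\dot q=O(|\theta|)$.

The pair $(\dot\alpha,\dot\beta)$ vanishes at $\tau=0$ and solves (3) with the forcing term
$$(k_q\dot q\beta,\ c_{qq}\dot q\beta)=O(\theta^2).$$
Hence $\dot\alpha,\dot\beta=O(|\theta|^3)$. At $\tau=\theta$, (6) now gives
$$\dot r=\frac{\dot\alpha\beta-\alpha\dot\beta}{\beta^2}=O(|\theta|).$$
Since $A$ is the mean of $\dot r$ between $0$ and $t$, this proves (a).

(b) We work at the point $\ell(s)$. By (4),
$$\frac1v=\varphi\,\frac{\psi'}{\psi}-\varphi' .$$
The function $\psi$ is the restriction of a linear form to the strictly convex unit circle. So on $(0,\pi)$ it first increases and then decreases. Since $|\varphi|\le1$,
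$$\int_{\theta_1}^{\pi-\theta_1}\frac{d\theta}v\le2+\log\frac{(\max\psi)^2}{\psi(\theta_1)\,\psi(\pi-\theta_1)}. \tag{7}$$

Let $T(\tau)$ be the fundamental matrix of (3) with $T(0)=I$. Its columns are the components of $Y_0$ and $Z_0$ in the frame $(Y_\tau,Z_\tau)$. For $|\tau|\le\theta_1$ we have $T=I+O(|\tau|)$. Since $\psi=-\beta/\det T$, (6) gives, for small $\delta$,
$$\psi(\theta_1)\ge\theta_1/2,\qquad \psi(\pi-\theta_1)=-\psi(-\theta_1)\ge\theta_1/2 .$$
Moreover,
$$db_{\theta_1}(Z_0)=T_{12}(\theta_1)=\int_0^{\theta_1}k\,T_{22}\,d\tau\ge\theta_1/C.$$
Apply $db_{\theta_1}$ to the identity $\psi Z_0=Y_\theta-\varphi Y_0$, for arbitrary $\theta$, and use (1). This gives $\max\psi\le2C/\theta_1$. Inserting these bounds in (7) proves (b). ∎

### 3.4. Conclusion

By Lemma 2 and the Cauchy–Schwarz inequality, on the circle $s^2+t^2=R^2$ we have
$$|W|\le\int_0^\pi(A_+^2+A_-^2)^{1/2}\,d\theta\le C\,(e\log R)^{1/2}+CR^{-2}.$$
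Let $\mathcal E(R)$ be the integral of $e$ over the disc of radius $R$. Lemma 1 and the divergence theorem give
$$\mathcal E(R)\le C\Big(R\log R\,\frac{d\mathcal E}{dR}\Big)^{1/2}+\frac CR .$$

Suppose that $e\not\equiv0$. Since $\mathcal E$ is nondecreasing, the term $C/R$ can be absorbed for large $R$. We obtain
$$-\frac{d}{dR}\,\frac1{\mathcal E}\ge\frac1{C'R\log R}.$$
This is impossible, because $\int^\infty dR/(R\log R)$ diverges. Hence $e\equiv0$, and so $A\equiv0$.

In particular, $Y_\theta r=0$ at $o$. The function $r$ does not depend on the choice of $o$, so $Y_\theta r=0$ everywhere. Thus $r=r(\theta,q)$, and (5) reads
$$r_\theta+(c-b)\,r_q=k+r^2-c_qr .$$
The variable $b$ occurs only in the term $-br_q$. Therefore $r_q=0$, and $r$ depends on $\theta$ alone.

By (4), $\psi'=-r\psi$ on $(0,\pi)$. So the functions $\psi(x,\cdot)$ for different $x$ are proportional. They all satisfy $\psi'(0)=1$, so they coincide. This says that $dq_0(Y_\theta)$ is constant on $M$ for every $\theta$.

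The origin of the parameter $\theta$ was arbitrary, so $dq_{\pi/2}(Y_\theta)$ is constant on $M$ as well. The map
$$f=(q_0,q_{\pi/2}):M\to\mathbb R^2$$
is a local diffeomorphism, because $Y_0$ and $Y_{\pi/2}$ are independent. Its differential sends the unit circle of every tangent plane onto one fixed curve. Thus $f$ is a local isometry to a Minkowski plane. By completeness it is a covering, and hence an isometry. ∎

## 4. Proof of Theorem B

In this section $\varepsilon$ is small, dots denote $t$-derivatives, and constants depend only on $n$ and $\|\cdot\|$. We use the Hilbert transform
$$\mathcal Hf(t)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(\tau)}{\tau-t}\,d\tau .$$
It is an isometry of the Sobolev space $H^2(\mathbb R)\subset C^1(\mathbb R)$, and it commutes with translations and positive dilations.

For compactly supported $f\in H^2$, the function $\mathcal Hf+if$ is the boundary value of $\frac1\pi\int\frac{f(\tau)}{\tau-\lambda}d\tau$. This integral is holomorphic in $\operatorname{Im}\lambda>0$, is continuous up to the boundary, and tends to $0$ at infinity. Also,
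$$\mathcal H[tf]=t\,\mathcal Hf+\frac1\pi\int f. \tag{8}$$

### 4.1. The curves

For $\xi\in\mathbb R^n$ and $\eta\neq0$, we solve
$$x(t)=\xi+t\eta+\mathcal H[a\circ x](t). \tag{9}$$
For a solution, the curve $x+ia(x)$ in $\mathbb C^n$ extends holomorphically to the upper half-plane.

First let $\frac12<|\eta|<2$, and write $x=\xi+t\eta+u$. Let $u$ range over a fixed ball of $H^2$, small enough that $\|u\|_{C^1}\le\frac14$. Then $a\circ x$ is supported in an interval of length at most $5$. The map $(\xi,\eta,u)\mapsto a\circ x\in H^2$ is smooth. Its value and its derivative in $u$ have norm $O(\varepsilon)$, uniformly in $\xi$ and $\eta$.

The contraction principle gives a unique solution $u$ in this ball. It depends smoothly on $(\xi,\eta)$ and satisfies $\|u\|_{H^2}=O(\varepsilon)$. Uniqueness implies
$$x(t+\tau;\xi,\eta)=x(t;\xi+\tau\eta,\eta),\qquad x(t;\xi,\kappa\eta)=x(\kappa t;\xi,\eta)\quad(\kappa>0). \tag{10}$$
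We use the second relation to extend the definition to all $\eta\ne0$. The first shows that $x$ is jointly smooth in $(t,\xi,\eta)$.

### 4.2. The Jacobi fields

Take $|\eta|=1$, and let $Da$ stand for $Da(x(t))$. The operator $w\mapsto\mathcal H[Da\,w]$ has norm $O(\varepsilon)$ on $H^2$. So the linear equations below have unique solutions.

The matrix $E(t)=\partial x/\partial\xi$ satisfies
$$E=I+\mathcal H[Da\,E],\qquad \|E-I\|_{H^2}=O(\varepsilon). \tag{11}$$
In particular, $E(t)$ is invertible. Put $\Lambda=\frac1\pi\int Da\,E\,dt$. By (8) and (11), the matrix $J=E\,(tI+\Lambda)$ satisfies $J=tI+\mathcal H[Da\,J]$. This is the equation for $\partial x/\partial\eta$. Hence
$$\partial x/\partial\eta=E(t)(tI+\Lambda). \tag{12}$$

Define $\Psi(\xi,\eta)=(x(0),\dot x(0))$. Its differential, with $E$ and $\dot E$ evaluated at $t=0$, is
$$D\Psi=\begin{pmatrix}E&0\\ \dot E&E\end{pmatrix}\begin{pmatrix}I&\Lambda\\0&I\end{pmatrix}. \tag{13}$$
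By this and homogeneity, $\Psi$ is an orientation-preserving local diffeomorphism of $\mathbb R^n\times(\mathbb R^n\setminus0)$. We also have
$$|x(0)-\xi|\le C\varepsilon,\qquad |\dot x(0)-\eta|\le C\varepsilon|\eta|.$$
So $\Psi$ is proper and properly homotopic to the identity. It is therefore a covering of degree one, that is, a diffeomorphism.

By (10), our curves are exactly the nonconstant solutions of an equation $\ddot x+2G(x,\dot x)=0$. Here $G$ is smooth for $y\ne0$ and positively $2$-homogeneous.

By (12), both $E$ and $tE$ solve the linearized equation $\ddot J+2N\dot J+2G_xJ=0$. Comparing the two equations gives
$$\dot E+NE=0. \tag{14}$$
Thus the columns of $E$ form a frame of parallel Jacobi fields, and so $\mathbf R=0$.

### 4.3. The metric: proof of (1)

Let $\eta(x,y)$ be the second component of $\Psi^{-1}$. It is positively $1$-homogeneous in $y$. Define
$$F_a(x,y)=\|\eta(x,y)\| .$$
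The main point is to prove strong convexity uniformly in $x$.

Let $|\eta|=|w|=1$, and let $\delta$ denote differentiation in the direction $(\delta\xi,\delta\eta)=(-\Lambda w,w)$. By (12), $\delta x(t)=tE(t)w$. This variation fixes $x(0)$ and changes $y=\dot x(0)$ by $E(0)w$. Hence
$$\partial_y\eta=E(0)^{-1}=I+O(\varepsilon). \tag{15}$$

Differentiating (11) gives
$$\delta E=\mathcal H[Da\,\delta E+tB],\qquad B=D^2a(x)(Ew,E\,\cdot).$$
The matrix $B$ is supported in an interval of length at most $5$, and $\|B\|_{H^2}=O(\varepsilon)$. This interval may be far from $0$, so $tB$ need not be small. We use (8) again.

Let $U\in H^2$ solve $U=\mathcal H[Da\,U+B]$, and put $\Lambda_1=\frac1\pi\int(Da\,U+B)\,dt$. Both $\|U\|_{H^2}$ and $\Lambda_1$ are $O(\varepsilon)$. By (8) and (11), the matrix $tU+E\Lambda_1$ satisfies the equation for $\delta E$, so the two are equal. At $t=0$ this gives
$$\delta E(0)=E(0)\Lambda_1=O(\varepsilon).$$

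With (15) and homogeneity, we conclude that for all $x$ and all $y\ne0$,
$$|\eta-y|\le C\varepsilon|y|,\qquad|\partial_y\eta-I|\le C\varepsilon,\qquad|\partial_y^2\eta|\le C\varepsilon/|y| .$$
The chain rule now gives $g_{ij}(x,y)=g^0_{ij}(y)+O(\varepsilon)$. So $F_a$ is a Finsler metric. It is uniformly comparable to $|y|$, and hence complete.

It remains to identify its geodesics. By (13) and (14), $\eta$ is constant along the fields $\partial_{x^j}-N^i_j\partial_{y^i}$. So $\mathcal L=F_a^2/2$ satisfies
$$\mathcal L_{x^j}=N^i_j\mathcal L_{y^i}.$$
Contracting with $y^j$ gives $y^j\mathcal L_{x^j}=2G^i\mathcal L_{y^i}$. Differentiating this in $y^k$ and using the previous identity gives
$$y^j\mathcal L_{x^jy^k}-2G^i\mathcal L_{y^iy^k}=\mathcal L_{x^k}.$$
This is the Euler–Lagrange equation along our curves. They are therefore the geodesics of $F_a$, and $\mathbf K=0$.

### 4.4. Proof of (2)

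If $F_a$ is reversible or locally Minkowski, then $x(-t)$ is a geodesic whenever $x(t)$ is. The Hilbert transform anticommutes with the reflection $t\mapsto-t$. Comparing (9) for the two curves shows that $\mathcal H[a\circ x]$ is an affine function of $t$. It lies in $L^2$, so it vanishes. Thus $a\circ x=0$ for every geodesic, and $a\equiv0$.

### 4.5. Proof of (3)

Let $\Phi$ be an isometry from $F_a$ to $F_{\tilde a}$. Choose a closed Euclidean ball $\mathcal B$ containing $\operatorname{supp}a$ and $\Phi^{-1}(\operatorname{supp}\tilde a)$.

A straight line missing $\mathcal B$ is an $F_a$-geodesic. Its image is an $F_{\tilde a}$-geodesic missing $\operatorname{supp}\tilde a$, so by (9) it is an affinely parametrized straight line. Thus, at each point outside $\mathcal B$, we have $D^2\Phi(w,w)=0$ for an open set of vectors $w$. It follows that $\Phi(x)=Lx+x_0$ on the connected set $\mathbb R^n\setminus\mathcal B$.

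The map
$$\Phi(x)+i\tilde a(\Phi(x))-L\big(x+ia(x)\big)-x_0$$
therefore vanishes outside $\mathcal B$. Along any $F_a$-geodesic, it is the continuous boundary value of a holomorphic function on the upper half-plane, and it vanishes for large $|t|$. So it vanishes identically. Taking real and imaginary parts gives (3).

### 4.6. Proof of (4)

Suppose that $\sigma_0=\det(I+iDa)$ is real. It is positive for small $\varepsilon$. By (11),
$$(I+iDa)E=I+\mathcal H[Da\,E]+iDa\,E$$
extends holomorphically to the upper half-plane and tends to $I$ at infinity. Its determinant is real on the boundary. By the maximum principle for its imaginary part, the determinant is identically $1$. Thus
$$\sigma_0(x(t))\det E(t)=1. \tag{16}$$

By (15) and (16), the map $y\mapsto\eta(x,y)$ has constant Jacobian $\sigma_0(x)$. It is a bijection of $\mathbb R^n$, being a small Lipschitz perturbation of the identity. So the volume of the unit ball of $F_a(x,\cdot)$ is a constant divided by $\sigma_0(x)$. Hence the Busemann–Hausdorff density is a constant multiple of $\sigma_0$.

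By (14) and (16),
$$\operatorname{tr}N=-\frac d{dt}\log\det E=\frac d{dt}\log\sigma_0(x(t)).$$
This says that $\mathbf S=0$.

Finally, the differential of $\exp_x$ is $E(1)E(0)^{-1}$. By (16), the diffeomorphism $\exp_x$ carries the normalized Lebesgue measure of the tangent space to $\mathsf m$. So forward balls of radius $R$ have measure $\omega_nR^n$. The same argument at time $t=-1$ applies to backward balls. ∎

## 5. Proof of Corollary C

**(i)⇒(ii).** We may assume that the extremal $u$ is nonnegative. Suppose that $\mathrm{AVR}<1$, and fix numbers
$$\mathrm{AVR}^{1/n}<\lambda<\lambda'<1.$$
Put $\mathcal I(V)=n\omega_n^{1/n}V^{1-1/n}$. By [BK], every bounded set of measure $V$ has perimeter at least $\mathrm{AVR}^{1/n}\mathcal I(V)$.

Cover $\operatorname{supp}u$ by finitely many charts in which $F$ is almost constant. The Wulff inequality in these charts and a partition of unity give
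$$\lambda'\,\mathcal I(\mathsf m(\Omega))\le\operatorname{Per}(\Omega)+C\,\mathsf m(\Omega)\qquad\text{for }\Omega\subset\operatorname{supp}u.$$
Hence there is $V_0>0$ such that $\operatorname{Per}(\Omega)\ge\lambda\,\mathcal I(\mathsf m(\Omega))$ for all such $\Omega$ with $\mathsf m(\Omega)\le V_0$.

Let $u^\star$ be the radially decreasing rearrangement of $u$ on $\mathbb R^n$, and let $B_0$ be the centred ball of volume $V_0$. The level-set proof of the Pólya–Szegő inequality gives
$$\int_MF^*(Du)^p\,d\mathsf m\ge\lambda^p\int_{B_0}|\nabla u^\star|^p+\mathrm{AVR}^{p/n}\int_{\mathbb R^n\setminus B_0}|\nabla u^\star|^p .$$
Equality in (MS) therefore forces $u^\star$ to be constant on $B_0$ and extremal for the corresponding Euclidean inequality.

Take $\zeta\in C_c^\infty(B_0)$ with $\zeta\ge0$, $\max\zeta=1$ and $\int\zeta$ very small. Replace $u^\star$ by $u^\star+\tau\zeta$, with $\tau>0$. The maximum increases by $\tau$, and the support is unchanged. The $L^1$ norm increases by $\tau\int\zeta$, and the $p$-energy increases by $O(\tau^p)$. For small $\tau$ this violates the Euclidean inequality, a contradiction.

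**(ii)⇒(i).** By Bishop–Gromov comparison, all balls have Euclidean volume. Talenti's extremals are radial and compactly supported. Composing their profiles with $d(o,\cdot)$ gives equality in (MS).

**(ii)⇒(iii).** Equality in Bishop–Gromov comparison for all balls gives $\mathbf K=0$; see [KO, §3]. Balls in the universal cover have at most Euclidean volume, and they project onto balls of Euclidean volume. So the covering is trivial.

**(iii)⇒(ii).** Each $\exp_x$ is a diffeomorphism. Jacobi fields vanishing at $t=0$ are $t$ times parallel fields, and $\mathbf S=0$ says that parallel frames along geodesics have constant $\mathsf m$-volume. So $\exp_x$ preserves measure, and $\mathrm{AVR}=1$.

For $n=2$, Theorem A shows that (iii) holds exactly when $M$ is a Minkowski plane. ∎
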